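\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\gs}{\gamma_{\mathrm{s}}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(N)}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Cutoff profile for mean-field open quantum spin systems}
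\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider $N$ quantum spins subject to independent noise and coupled through an all-to-all two-body Hamiltonian and collective jump operators. We prove worst-case cutoff in trace distance whenever the mean-field equation has a faithful, globally attracting, linearly stable equilibrium. The interaction need not be weak, detailed balance is not assumed, and the initial state may be entangled. The cutoff time is governed by the smaller of a collective and a single-spin relaxation rate. When these rates differ, we show that the window is bounded, that product states are asymptotically the slowest to mix, and that the distance inside the window is asymptotically a supremum of trace distances between displaced quantum Gaussian states.
\end{abstract}

\section{Introduction}

A sequence of Markov processes has \emph{cutoff} if its distance to equilibrium falls from almost one to almost zero in a time much shorter than the mixing time. The shape of this fall is the \emph{limit profile}. Both are well understood for many classical mean-field models. Levin, Luczak, and Peres~\cite{LPP} proved cutoff for the high-temperature Curie--Weiss model, and Barbour, Brightwell, and Luczak~\cite{BBL} treated density dependent chains with a stable equilibrium. Olesker-Taylor and Schmid~\cite{OTS} and Goenka and Prodromidis~\cite{GP} found Gaussian profiles for urn models.

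Kastoryano, Reeb, and Wolf~\cite{KRW} introduced cutoff for quantum Markov semigroups. They proved it for independent spins when either the stationary state is pure, or the semigroup is primitive and the initial state is separable. They left open whether separability is needed. Vernier~\cite{Ver} studied exactly solvable free fermions and raised the problem of treating interacting systems. Mixing times of order $\log N$ are now known for high-temperature quantum Gibbs samplers~\cite{RSA,BD}, but such bounds do not locate a cutoff.

We solve the cutoff problem for mean-field spin systems with a faithful stable equilibrium. For these models, the mean-field limit and the Gaussian fluctuations around it have been studied on bounded time intervals~\cite{Spo,PPS,BCFN,AC}. The mixing problem involves times of order $\log N$, arbitrary initial states, and the trace norm on all $N$ spins. We know of no earlier result that locates the mixing time for this class.

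To define the model, fix $d\ge2$, a Lindblad generator $L$ on the $d\times d$ matrices, Hermitian $d\times d$ matrices $v_1,\dots,v_p$, a Hermitian matrix $(g_{\alpha\beta})\in\C^{p\times p}$, and finitely many vectors $c_\ell\in\C^p$. Write $a_i$ for the matrix $a$ acting on site $i$ of $(\C^d)^{\otimes N}$, and set
\[
S_\alpha=\frac1{\sqrt N}\sum_{i=1}^N v_{\alpha,i},\qquad H=\sum_{\alpha,\beta}g_{\alpha\beta}S_\alpha S_\beta,\qquad J_\ell=\sum_\alpha c_{\ell\alpha}S_\alpha .
\]
A state (density matrix) $\rho$ evolves to $\rho(t)=e^{t\cL_N}\rho$, where
\begin{equation}\label{eq:model}
\cL_N\rho=\sum_{i=1}^N L_i\rho-\ii[H,\rho]+\sum_\ell\Bigl(J_\ell\rho J_\ell^\dagger-\tfrac12\{J_\ell^\dagger J_\ell,\rho\}\Bigr).
\end{equation}
Let $\pi_N$ be a permutation-invariant stationary state, which exists by averaging, and put
\[
d_N(t)=\max_\rho\tfrac12\norm{\rho(t)-\pi_N}_1,\qquad \tmix(\eps)=\inf\{t\ge0: d_N(t)\le\eps\}.
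\]
Constants may depend on the fixed data above, but not on $N$ or on the initial state.

Write $x(a)=\tr(xa)$ and $\chi_{\alpha\beta}=\ii g_{\alpha\beta}+\frac12\sum_\ell\bar c_{\ell\alpha}c_{\ell\beta}$. The \emph{mean-field equation} for a one-site state is
\begin{equation}\label{eq:mf}
\dot x_t=L_{x_t}x_t,\qquad L_xy=Ly-\ii[h(x),y],\qquad h(x)=2\sum_{\alpha,\beta}\im(\chi_{\alpha\beta})\,x(v_\beta)\,v_\alpha .
\end{equation}
Let $V$ be the space of traceless Hermitian $d\times d$ matrices. An equilibrium $\sigma$ of \eqref{eq:mf} determines two maps on $V$,
\[
Gy=L_\sigma y,\qquad Ay=Gy-\ii[h(y),\sigma].
\]
The first drives a single spin in the equilibrium field, and the second is the linearization of \eqref{eq:mf}. Our standing assumption is the following.
\begin{itemize}
\item[(S)] Every state-valued solution of \eqref{eq:mf} converges to the same faithful (invertible) state $\sigma$, and all eigenvalues of $A$ have negative real part.
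\end{itemize}
Let $-\gc$ and $-\gs$ be the largest real parts of the eigenvalues of $A$ and $G$, respectively. Lemma~\ref{lem:G} shows that $\gs>0$. Set $\gamma=\min\{\gc,\gs\}$, and call an eigenvalue of $A\oplus G$ \emph{slow} if its real part is $-\gamma$. With $r+1$ the maximal size of a slow Jordan block, put
\[
t_N=\frac{\log N}{2\gamma}+\frac r\gamma\log\Bigl(\frac{\log N}{2\gamma}\Bigr).
\]
We call the model \emph{nonresonant} if $\gc\ne\gs$, or if all $g_{\alpha\beta}$ and $c_\ell$ vanish.

We next describe the limiting objects. The dual of $V$ is $\cO=\{a=a^\dagger:\sigma(a)=0\}$. Define $q,\Gamma\in V\otimes V$ by $q(a,b)=q_0(a,b)+q_0(b,a)$ for $a,b\in\cO$, where
\begin{equation}\label{eq:q}
q_0(a,b)=\sum_{\alpha,\beta}\sigma([v_\alpha,a])\bigl(\chi_{\alpha\beta}\sigma(bv_\beta)-\bar\chi_{\alpha\beta}\sigma(v_\beta b)\bigr),\qquad \Gamma=\int_0^\infty (e^{tA}\otimes e^{tA})q\dd t .
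\end{equation}
The \emph{Weyl algebra} is the universal $C^*$-algebra generated by unitaries $W(a)$, $a\in\cO$, with $W(a)W(b)=e^{-\sigma([a,b])/2}W(a+b)$. For $y\in V$, consider the Gaussian states
\[
\omega_y(W(a))=e^{\ii y(a)-\sigma(a^2)/2},\qquad \omega^\Gamma_y(W(a))=e^{\ii y(a)-(\sigma(a^2)+\Gamma(a,a))/2}.
\]
They describe finitely many harmonic oscillators and classical Gaussian variables. Given a bounded random vector $\xi\in V$, write its covariance as $\sum_{l=1}^m\zeta_l\otimes\zeta_l$ and set
\begin{equation}\label{eq:Delta}
\Delta(\xi)=\tfrac12\bigl\lVert\omega^\Gamma_{\E\xi}\otimes\omega_{\zeta_1}\otimes\dots\otimes\omega_{\zeta_m}-\omega_0^\Gamma\otimes\omega_0^{\otimes m}\bigr\rVert .
\end{equation}
The norm is that of linear functionals, so $\Delta$ is a trace distance. Lemma~\ref{lem:fock} shows that it is well defined. Finally, for a random one-site state $Y$, let $Y_t$ solve
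\begin{equation}\label{eq:Y}
\dot Y_t=L_{\E Y_t}Y_t,\qquad Y_0=Y .
\end{equation}

\begin{thm}\label{thm:main}
Assume \textup{(S)} and that the model is nonresonant. For every $\theta\in\R$,
\begin{equation}\label{eq:main}
d_N(t_N+\theta)-\sup_Y\Delta\bigl(\sqrt N\,(Y_{t_N+\theta}-\sigma)\bigr)\xrightarrow[N\to\infty]{}0 .
\end{equation}
The same holds if the maximum defining $d_N$ is restricted to product states. If moreover the slow eigenvalues are real, then $Y_*=\lim_{t\to\infty}t^{-r}e^{\gamma t}(Y_t-\sigma)$ exists for every $Y$, and
\[
d_N(t_N+\theta)\xrightarrow[N\to\infty]{}\sup_Y\Delta(e^{-\gamma\theta}Y_*).
\]
\end{thm}

Thus entanglement does not slow down mixing, even inside the window. In the special case of independent spins, this shows that the separability assumption in \cite[Section~V.A]{KRW} affects neither the cutoff time nor the profile. Non-real slow eigenvalues may make the supremum in \eqref{eq:main} oscillate with $N$. The classical versions of this effect, and of the $\log\log N$ term in $t_N$, appear in~\cite{GP}.

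Cutoff itself requires no spectral condition beyond (S).

\begin{thm}\label{thm:cutoff}
Assume \textup{(S)}. For large $N$ the stationary state is unique, and for every $\eps\in(0,1)$,
\[
t_N-O_\eps(1)\le\tmix(\eps)\le t_N+\frac{r+2}{\gamma}\log\log N
\]
once $N$ is large enough. In particular, there is cutoff at time $(\log N)/(2\gamma)$. If the model is nonresonant, then $\tmix(\eps)=t_N+O_\eps(1)$.
\end{thm}

We do not determine the profile of interacting models with $\gc=\gs$. Faithfulness cannot be dropped from (S), since independent spins with a pure equilibrium can have cutoff as late as $(\log N)/\gamma$~\cite{KRW}.

\subsection{Examples}

Let $s^x,s^y,s^z$ be the Pauli matrices and $s^\pm=(s^x\pm\ii s^y)/2$. Fix $\mu\in(0,1)$ and $g,c\ge0$. Let $L$ have jump operators $\sqrt{1\pm\mu}\,s^\pm$ and no Hamiltonian, and take
\[
H=\frac g4(S_xS_y+S_yS_x),\qquad J=\sqrt{2c/N}\sum_is_i^+ .
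\]
This is a positive-temperature version of the spin squeezing models in~\cite{LCY}. In Bloch coordinates, \eqref{eq:mf} reads
\begin{gather*}
\dot x_1=-x_1+(g-c)x_1x_3,\qquad \dot x_2=-x_2-(g+c)x_2x_3,\\
\dot x_3=-2(x_3-\mu)-(g-c)x_1^2+(g+c)x_2^2 .
\end{gather*}
Put $\lambda_\pm=1+(c\pm g)\mu$. At $\sigma=(1+\mu s^z)/2$ we have $G=-\operatorname{diag}(1,1,2)$ and $A=-\operatorname{diag}(\lambda_-,\lambda_+,2)$. Moreover,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\bigl(x_1^2+x_2^2+(x_3-\mu)^2\bigr)=-\lambda_-x_1^2-\lambda_+x_2^2-2(x_3-\mu)^2 .
\]
Hence (S) holds whenever $(g-c)\mu<1$, that is, up to the transition at which $\sigma$ loses stability. If also $g\ne c$, then
\[
\tmix(\eps)=\frac{\log N}{2\min\{1,\,1-(g-c)\mu\}}+O_\eps(1).
\]

\textbf{A slow single-spin mode.} For $c>g$, the mean-field equation relaxes at a rate larger than one, but the mixing time remains $\frac12\log N+O_\eps(1)$. So the relaxation rate of \eqref{eq:mf} alone does not determine the cutoff time.

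\textbf{A slow collective mode.} Let $c=0$ and $0<g\mu<1$, so that $\gamma=1-g\mu$ and $Y_*$ is a deterministic multiple of $s^x$. By \eqref{eq:q}, the fields attached to $s^x$ and $s^y$ have variances $1/\lambda_-$ and $1/\lambda_+$ under $\omega_0^\Gamma$. Their commutator is $2\ii\mu$, and all mixed covariances vanish. Let $[Q,P]=\ii$, and let $\tau$ be the thermal oscillator state in which $Q$ and $P$ have variance $\nu=(2\mu\sqrt{1-g^2\mu^2})^{-1}$. Rescaling the two fields gives
\[
d_N\Bigl(\frac{\log N}{2(1-g\mu)}+\theta\Bigr)\to\tfrac12\norm{e^{-\ii sP}\tau e^{\ii sP}-\tau}_1,\qquad s=a_*\sqrt{\nu\gamma}\,e^{-\gamma\theta},
\]
where $a_*$ is the supremum of $\lim_t e^{\gamma t}|x_1(t)|$ over initial states. Here we used that the distance is monotone in $|s|$, as one sees by mixing with a copy of $\tau$ at a beam splitter.

\subsection{Proof ideas}

As in the classical arguments of \cite{BBL,OTS,GP}, the proof combines concentration, a weak Gaussian limit, and a smoothing estimate. Here the initial state need not be symmetric, so the problem does not reduce to finitely many collective variables. We work instead with the centered $k$-point functions, indexed by $k$-tuples of sites. A de Finetti argument shows that, in the cutoff window, they agree to leading order with those produced by a mixture of product states.

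The main task is to turn this agreement into closeness in trace norm. We measure how well one spin can be predicted from all the others, and show that the sum over sites of the squares of these quantities is bounded in the window. It follows that $\sqrt{\rho(t)}$ has a bounded number of excitations above $\sqrt\sigma^{\otimes N}$. We then prove that states with this property are asymptotically determined by their correlations. For initial states made of finitely many blocks, the same bound gives compactness in a Fock space, which identifies the limiting distance.

\subsubsection*{Organization}

Section~\ref{sec:dynamics} bounds the correlations uniformly in time, and Section~\ref{sec:limit} computes their asymptotics. Section~\ref{sec:smoothing} contains the smoothing estimates. Both theorems are proved in Section~\ref{sec:profile}.

\section{Dynamics and correlation bounds}\label{sec:dynamics}

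\subsection{Basic properties}

Fix a basis $(e_\nu)$ of $\cO$, and give $V$ the norm $|y|^2=\sum_\nu y(e_\nu)^2$. Write $m(a)=N^{-1}\sum_ia_i$ and
\[
\kappa(t)=(1+t)^re^{-\gamma t},\qquad \kappa_N(t)=\kappa(t)+N^{-1/2}.
\]
Then $\sqrt N\kappa(t_N+\theta)\to e^{-\gamma\theta}$. Throughout, $\eta(s)$ denotes a bounded function, independent of $N$ and $t$, that tends to zero as $s\to\infty$. Since $\kappa(t-u)\le e^{\gamma u}\kappa(t)$, for integers $0\le j<n$ we have
\begin{equation}\label{eq:conv}
\begin{gathered}
\int_s^t\kappa(t-u)^n\kappa_N(u)^{n+1}\dd u\le\eta(s)\kappa(t)^n+CN^{-(n+1)/2},\\
\int_0^t\kappa(t-u)^n\kappa_N(u)^j\dd u\le C\kappa_N(t)^j .
\end{gathered}
\end{equation}

The adjoint of the interaction in \eqref{eq:model} is $X\mapsto\sum(\chi_{\alpha\beta}[S_\alpha,X]S_\beta-\bar\chi_{\alpha\beta}S_\beta[S_\alpha,X])$. Thus, for any one-site state $x$, with $S^x_\beta=S_\beta-\sqrt Nx(v_\beta)$,
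\begin{equation}\label{eq:heis}
\cL_N^*X=\sum_i(L_x^*)_iX+\sum_{\alpha,\beta}\bigl(\chi_{\alpha\beta}[S^x_\alpha,X]S^x_\beta-\bar\chi_{\alpha\beta}S^x_\beta[S^x_\alpha,X]\bigr).
\end{equation}
Taking $x=\sigma$, we may and do assume that $\sigma(v_\alpha)=0$ for all $\alpha$ and that $L=L_\sigma$.

\begin{lem}\label{lem:G}
We have $\gs>0$.
\end{lem}

\begin{proof}
Since $\sigma$ is faithful, $F=\ker L^*$ is the commutant of the Hamiltonian of $L$, its jump operators, and their adjoints~\cite{Fri}. If $F$ consists of scalars, then $L$ is primitive \cite[Section~II.B]{KRW}, so $\gs>0$.

Suppose otherwise. Both $F\sigma$ and $\sigma F$ lie in $\ker L$, and they equal it by dimension. So $\sigma F\sigma^{-1}=F$, and there is a nonscalar $a\in F$ with $\sigma a\sigma^{-1}=\lambda a$ and $\lambda>0$. If $\lambda=1$, pass to a nonscalar Hermitian or anti-Hermitian part of $a$. If $\lambda\ne1$, then $a$ is nilpotent, and we pass to $a^\dagger a$. In both cases we find a nonscalar Hermitian $b\in F$ that commutes with $\sigma$. Then $(Ay)(b)=y(L^*b)+\ii\sigma([h(y),b])=0$ for all $y\in V$. This contradicts the invertibility of $A$.
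\end{proof}

For a random vector $\xi\in V$, let $M\xi=G\xi+(A-G)\E\xi$. Then $e^{tM}\xi=e^{tA}\E\xi+e^{tG}(\xi-\E\xi)$, so $e^{tM}$ has norm at most $C\kappa(t)$ on both $L^2$ and $L^\infty$.

\begin{lem}\label{lem:ode}
The following hold.
\begin{enumerate}
\item If $x_t$ and $y_t$ are states solving \eqref{eq:mf} and $\dot y_t=L_{x_t}y_t$, then $|y_t-\sigma|\le C\kappa(t)$.
\item For every $Y$ and $s\le t$, we have $|Y_t-\sigma-e^{(t-s)M}(Y_s-\sigma)|\le\eta(s)\kappa(t)$.
\item There is $c>0$ such that, for every $t$, some $Y$ uniform on at most two states satisfies $\E|Y_t-\sigma|^2\ge c\kappa(t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S) and compactness, $x_t\to\sigma$ uniformly in $x_0$, and so $|x_t-\sigma|\le Ce^{-2\gamma t/3}|x_0-\sigma|$. The nonlinearity is quadratic, so Duhamel's formula gives
\begin{equation}\label{eq:lin}
|x_t-\sigma-e^{tA}(x_0-\sigma)|\le C|x_0-\sigma|^2\kappa(t).
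\end{equation}
The difference $w=y-x$ solves $\dot w=Gw-\ii[h(x-\sigma),w]$. Gronwall's inequality gives $|w_t|\le Ce^{-2\gamma t/3}$, and Duhamel's formula improves this to $C\kappa(t)$. This proves part~1. It follows that $\dot Y_t=M(Y_t-\sigma)+O(\kappa(t)^2)$, which gives part~2.

For part~3, the Jordan decomposition provides a unit vector $y$ with $|e^{tA}y|\ge c\kappa(t)$ or $|e^{tG}y|\ge c\kappa(t)$. Fix a small $\delta>0$. In the first case take $Y=\sigma+\delta y$ and use \eqref{eq:lin}. In the second take $Y=\sigma\pm\delta y$ with a uniform sign, so that $Y_t=\sigma\pm\delta e^{tG}y$.
\end{proof}

\subsection{Uniform bounds on correlations}

Let $x_t$ solve \eqref{eq:mf}. For a tuple $I=(i_1,\dots,i_k)$ of distinct sites, let $\rho_I$ be the marginal on $I$, and define
\[
u_k(t,I)=(\mathrm{id}-x_t\tr)^{\otimes k}\rho_I(t)\in V^{\otimes k},
\]
with $u_0=1$, and $u_k=0$ for $k<0$ or $k>N$. Thus $u_k$ records the expectations of the products $X=\prod_l(a^l-x_t(a^l))_{i_l}$.

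Apply \eqref{eq:heis} to $X$ with $x=x_t$. The interaction is $1/N$ times a sum over a site $i\in I$, which carries the commutator, and a site $j\in[N]$. Split each new one-site factor into its $x_t$-mean and its centered part. With $B_xy=-\ii[h(y),x]$ and $R(y\otimes y')=-\ii[h(y'),y]$, this gives
\begin{equation}\label{eq:hier}
\begin{aligned}
\dot u_k(I)={}&\sum_l L_x^{(l)}u_k(I)+\frac1N\sum_l\sum_{j\notin I}\Bigl(B_x^{(l)}u_k(I^{l\to j})+R^{(l,k+1)}u_{k+1}(I,j)\Bigr)\\
&+\frac1N\sum_{l<l'}q_x^{(l,l')}\otimes u_{k-2}(I\setminus\{i_l,i_{l'}\})+\frac1NE_k(I).
\end{aligned}
\end{equation}
Here superscripts in parentheses indicate tensor slots, $I^{l\to j}$ is $I$ with $i_l$ replaced by $j$, and $q_x$ is defined like $q$ with $x$ in place of $\sigma$. The second line collects the terms with $j\in I$. Its first sum arises when two factors are both replaced by their means. The remainder $E_k(I)$ is a sum of $O(k^2)$ terms, each obtained from $u_k(I)$ or some $u_{k-1}(I\setminus\{i_l\})$ by a bounded linear map involving at most two slots.

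We begin with a short-time estimate. Related bounds on $u_k$ are proved in~\cite{PPS}.

\begin{lem}\label{lem:short}
For any model of the form \eqref{eq:model}, without assuming \textup{(S)}, there is $K>0$ with the following property. If $\rho=x_0^{\otimes N}$ and $b$ is Hermitian with $\norm b\le1$ and $x_t(b)=0$, then a measurement of $m(b)$ in $\rho(t)$ satisfies
\[
\mathbb P\bigl(|m(b)|>\delta\bigr)\le C\exp\bigl(-\tfrac12\delta\sqrt Ne^{-Kt/2}\bigr)\qquad(\delta>0).
\]
\end{lem}

\begin{proof}
By symmetry, $w_k=\norm{u_k(t,I)}_1$ does not depend on $I$. We have $w_k\le2^k$, and \eqref{eq:hier} gives
\[
\norm{\dot u_k}_1\le C_0k(w_k+w_{k+1})+C_0k^2N^{-1}(w_{k-1}+w_{k-2})
\]
with $C_0$ independent of $k$. Take $K>16C_0$. We claim that $w_k<\beta_k:=(e^{Kt}k/N)^{k/2}$ for $1\le k\le N$, where $\beta_0=1$. This holds at time zero. At a first time with $w_k=\beta_k$ for some $k\ge1$, the bound $w_k\le2^k$ forces $e^{Kt}k/N\le4$. Hence $w_{k+1}\le5\beta_k$, while $w_{k-1}$ and $w_{k-2}$ are at most $(N/k)\beta_k$. Then $\norm{\dot u_k}_1\le8C_0k\beta_k<\dot\beta_k$, which is impossible at a first contact.

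For $\lambda=\pm\frac12(Ne^{Kt})^{-1/2}$, the claim gives
\[
\tr\Bigl[\rho(t)\prod_i(1+\lambda b_i)\Bigr]\le\sum_k\binom Nk|\lambda|^kw_k\le\sum_k\frac{k^{k/2}}{k!}<\infty .
\]
Now use $e^y\le(1+y)e^{y^2}$ for $|y|\le\frac12$, and Markov's inequality.
\end{proof}

From now on we center at $x_t\equiv\sigma$. Extend $u_k$ by zero to tuples with repeated sites, and put
\[
\norm{u_k}^2=N^{-k}\sum_{I\in[N]^k}|u_k(I)|^2 .
\]
Let $M$ act on arrays in $V^N$, with $\E$ replaced by the average over sites, and let $M_k=\sum_{l\le k}M^{(l)}$. Since $B_\sigma=A-G$, equation \eqref{eq:hier} becomes, for $k\ge1$,
\begin{equation}\label{eq:hier2}
\begin{gathered}
\dot u_k=M_ku_k+\frac1N\sum_{l<l'}q^{(l,l')}\otimes u_{k-2}+\mathrm{err}_k,\\
\norm{\mathrm{err}_k}\le C_k\bigl(\norm{u_{k+1}}+N^{-1/2}\norm{u_k}+N^{-1}\norm{u_{k-1}}+N^{-3/2}\norm{u_{k-2}}\bigr).
\end{gathered}
\end{equation}
On distinct tuples this is immediate. On the other tuples, $\mathrm{err}_k$ must cancel the averaged terms and the terms containing $q$. Each of these is independent of one or two indices, and vanishes unless the remaining indices are distinct. Restricting it to tuples with a repetition therefore multiplies its norm by $O_k(N^{-1/2})$.

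\begin{prop}\label{prop:bounds}
For every $k\ge0$, we have $\norm{u_k(t)}\le C_k\kappa_N(t)^k$ for all $t\ge0$ and all initial states.
\end{prop}

\begin{proof}
We first prove that, for some $c\in(0,1/8]$ and all $k$,
\begin{equation}\label{eq:rough}
\norm{u_k(t)}\le C_k\bigl(\kappa(t)+N^{-c}\bigr)^k .
\end{equation}
Two independent copies of the system form a model of the type \eqref{eq:model} with site space $\C^d\otimes\C^d$. Let $o=\sum_\nu e_\nu\otimes e_\nu$. Then $\norm{u_k(t)}^2$ is the expectation in $\rho(t)\otimes\rho(t)$ of
\[
N^{-k}\sum_{I\text{ distinct}}o_{i_1}\cdots o_{i_k}.
\]
The $o_i$ commute, so inclusion--exclusion bounds this operator by $C_k(|m(o)|+N^{-1/2})^k$.

A solution of the doubled mean-field equation has the form $X_t=(\Phi_t\otimes\Phi'_t)X_0$, where $\Phi_t$ and $\Phi_t'$ are the propagators of $\dot y=L_{x_t}y$ along its two marginals. Lemma~\ref{lem:ode}(1) gives $\norm{\Phi_t^*e_\nu}\le C\kappa(t)$, and likewise for $\Phi'_t$. Hence $|X_t(o)|\le C\kappa(t)^2$. Take $K$ from Lemma~\ref{lem:short} for the doubled model, and let $s_N=(\log N)/(4K)$. For $t\le s_N$, starting from $X_0^{\otimes N}$,
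\begin{equation}\label{eq:tail}
\mathbb P\bigl(|m(o)|>C\kappa(t)^2+N^{-1/4}\bigr)\le C\exp(-N^{1/8}/C).
\end{equation}
Every permutation-invariant state on $(\C^D)^{\otimes N}$ is at most $(N+1)^{D^2}$ times a mixture of tensor powers~\cite{CKR}. Symmetrizing the initial state does not change the law of $m(o)$. So \eqref{eq:tail} holds for every initial state, with a larger $C$. This proves \eqref{eq:rough} for $t\le s_N$. For $t>s_N$, restart at time $t-s_N$ and use $\kappa(s_N)\le CN^{-c}$.

We now show by induction on $j\ge0$ that
\[
\norm{u_k(t)}\le C_{k,j}\bigl(\kappa_N(t)^k+N^{-c(k+j)}\bigr)\quad\text{for all }k .
\]
The case $j=0$ is \eqref{eq:rough}. Suppose the bound holds for $j$. Since $3c\le1$, the terms of \eqref{eq:hier2} other than $M_ku_k$ have norm at most a constant times
\[
\kappa_N^{k+1}+\mathbf 1_{\{k\ge2\}}N^{-1}\kappa_N^{k-2}+N^{-c(k+j+1)} .
\]
As $\norm{e^{tM_k}}\le C_k\kappa(t)^k$, Duhamel's formula and \eqref{eq:conv} give the bound for $j+1$. Finally take $j\ge k/(2c)$.
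\end{proof}

\section{Convergence of correlations}\label{sec:limit}

We now consider sequences of initial states $\rho=\rho_N$, and usually suppress the index $N$. A random array $(x_1,\dots,x_N)$ of one-site states \emph{represents} $\rho$ if, for every fixed $k$, the average of
\[
\bigl\lVert\rho_I-\E\,x_{i_1}\otimes\dots\otimes x_{i_k}\bigr\rVert_1
\]
over distinct $k$-tuples tends to zero. The next lemma is a form of the de Finetti theorem of Brand\~ao and Harrow~\cite{BH}. We include the short conditioning argument.

\begin{lem}\label{lem:definetti}
Every sequence of states is represented by arrays taking finitely many values.
\end{lem}

\begin{proof}
Measure the sites in a uniformly random order, using a fixed informationally complete measurement with finitely many outcomes. Let $H_j$ be the Shannon entropy of outcome $j+1$, given the order and the first $j$ outcomes. This sequence is bounded and nonincreasing. With $n=\lfloor N^{1/4}\rfloor$, choose $j\le n^2$ such that $H_j-H_{j+n}\le C/n$.

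Condition on the order and the first $j$ outcomes. For $k\le n$, the expected relative entropy of the law of the next $k$ outcomes with respect to the product of its marginals is
\[
kH_j-\sum_{l=0}^{k-1}H_{j+l}\le Ck/n .
\]
The map from $k$-site states to outcome laws is linear and injective. By Pinsker's inequality, the conditional state of these $k$ sites is therefore within expected trace distance $C_kn^{-1/2}$ of the product of its marginals. Let $x_i$ be the conditional state of site $i$ after the first $j$ measurements, and set $x_i=\sigma$ at measured sites. A random $k$-tuple avoids the measured sites with probability $1-o(1)$, and then the average of its conditional states over the outcomes is $\rho_I$.
\end{proof}

Each realization of an array evolves by \eqref{eq:Y}, with $\E$ replaced by the average over sites. Denote the result by $x_i(t)$. For $\xi\in V^N$ and a symmetric $\Sigma\in V\otimes V$, define
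\[
\mathcal W_k(\xi,\Sigma)(I)=\sum_{\mathfrak m}\ \bigotimes_{\{l,l'\}\in\mathfrak m}\Sigma^{(l,l')}\otimes\bigotimes_{l\text{ unmatched}}\xi_{i_l}^{(l)},
\]
where $\mathfrak m$ runs over the partial matchings of $[k]$. If $\Sigma\ge0$, Wick's formula identifies this with $\E\bigotimes_l(\xi_{i_l}+y)$ for a centered Gaussian $y\in V$ of covariance $\Sigma$.

\begin{prop}\label{prop:corr}
Let $(x_i)$ represent $\rho$, let $t=t(N)\ge t_N-O(1)$, and put $\xi_i=\sqrt N(x_i(t)-\sigma)$. Then the $\xi_i$ are uniformly bounded, and the correlations of $\rho(t)$ satisfy
\begin{equation}\label{eq:wick}
\bigl\lVert N^{k/2}u_k-\E\,\mathcal W_k(\xi,\Gamma)\bigr\rVert\to0\qquad\text{for every }k .
\end{equation}
The correlations of $\pi_N$ satisfy \eqref{eq:wick} with $\xi=0$.
\end{prop}

\begin{proof}
Boundedness follows from Lemma~\ref{lem:ode}(1). We first check, by the iteration of~\cite{Spo}, that $(x_i(s))$ represents $\rho(s)$ for each fixed $s$. The marginals satisfy
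\[
\dot\rho_I=\sum_lL^{(l)}\rho_I+\frac1N\sum_l\sum_{j\notin I}R^{(l,k+1)}\rho_{(I,j)}+O(k^2/N)
\]
in trace norm, and so do the tensors $\E\bigotimes_lx_{i_l}(s)$. Let $\delta_k(s)\le2$ be the upper limit, as $N\to\infty$, of the average trace norm of their difference. If all $\delta_k(s_0)$ vanish, Duhamel's formula and Fatou's lemma give
\[
\delta_k(s)\le Ck\int_{s_0}^s\delta_{k+1}(u)\dd u,
\]
with $C$ independent of $k$. Hence $\delta_k(s)\le2\binom{k+j-1}{j}(C(s-s_0))^j$ for all $j$. So $\delta_k(s)=0$ when $s-s_0<1/C$, and by repetition for all $s$.

Next, let $\Gamma_\tau=\int_0^\tau(e^{uA}\otimes e^{uA})q\dd u$. Without its error terms, the system \eqref{eq:hier2} maps initial data $(w_n)_{n\ge0}$ in time $\tau$ to the sequence whose $k$th term is
\begin{equation}\label{eq:solution}
\sum_{\mathfrak m}(\Gamma_\tau/N)^{\otimes\mathfrak m}\otimes e^{\tau M_n}w_n,\qquad n=k-2|\mathfrak m| .
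\end{equation}
This is verified by differentiation, since $M$ acts as $A$ on constant arrays. Proposition~\ref{prop:bounds} gives $\norm{\mathrm{err}_n(u)}\le C_n\kappa_N(u)^{n+1}$, and there is no error for $n=0$. Apply Duhamel's formula on $[s,t]$. By \eqref{eq:conv} and the boundedness of $\sqrt N\kappa(t)$, the errors contribute at most $\eta(s)+CN^{-1/2}$ to $N^{k/2}u_k(t)$.

The main term is \eqref{eq:solution} with $\tau=t-s$ and
\[
w_n=u_n(s)=\E\,(x_\cdot(s)-\sigma)^{\otimes n}+o(1).
\]
For fixed $s$, the operators $\sqrt Ne^{(t-s)M}$ are bounded and $\Gamma_{t-s}\to\Gamma$. By Lemma~\ref{lem:ode}(2), the array $\sqrt Ne^{(t-s)M}(x_\cdot(s)-\sigma)$ is uniformly within $\eta(s)$ of $\xi$. Letting $N\to\infty$ and then $s\to\infty$ proves \eqref{eq:wick}. For the last assertion, take $\rho=\pi_N$ and $t=N$.
\end{proof}

\section{Smoothing estimates}\label{sec:smoothing}

\subsection{Predicting one spin from the others}

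For a state $\rho$, a site $i$, and a Hermitian $d\times d$ matrix $a$, define
\[
f_i(\rho,a)=\sup\bigl\{\tr(\rho\,a_iZ):\ \tr(\rho Z^2)\le1\bigr\},\qquad \cI(\rho)=\sum_{i,\nu}f_i(\rho,e_\nu)^2,
\]
where $Z$ ranges over Hermitian operators on the sites other than $i$. Thus $f_i(\rho,\cdot)$ is a seminorm and $f_i(\rho,a)\le\norm a$. Also,
\begin{equation}\label{eq:var}
f_i(\rho,a)^2=\sup_Z\tr\rho\,(2a_iZ-Z^2),
\end{equation}
so $\cI$ is convex. If $\Phi$ is a channel on site $i$ and $\Lambda$ is a channel on the other sites, the Kadison--Schwarz inequality $(\Lambda^*Z)^2\le\Lambda^*(Z^2)$ gives
\begin{equation}\label{eq:mono}
f_i\bigl((\Phi\otimes\Lambda)\rho,a\bigr)\le f_i(\rho,\Phi^*a).
\end{equation}

\begin{lem}\label{lem:lip}
If $\Psi$ and $\Psi'$ are purifications of $\rho$ and $\rho'$ in a common space, then
\[
f_i(\rho,a)\le f_i(\rho',a)+7\norm a\,\norm{\Psi-\Psi'}.
\]
\end{lem}

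\begin{proof}
Assume $\norm a=1$. Write $f,f'$ for the two values and $\beta=\norm{\Psi-\Psi'}$. Let $\tau=\tr_i\rho$ and $X=\tr_i(a_i\rho)$, so that $-\tau\le X\le\tau$. The operator $Z=2\int_0^\infty e^{-s\tau}Xe^{-s\tau}\dd s$ has norm at most one and solves $\frac12\{\tau,Z\}=X$. It therefore attains \eqref{eq:var}, and $\norm{Z\Psi}=f$. For $D=(2a_i-Z)Z$ we have $\norm D\le3$ and $\norm{D\Psi}\le3f$. Hence
\[
f'^2\ge\inner{\Psi'}{D\Psi'}\ge f^2-6f\beta-3\beta^2 .
\]
This gives $(f-3\beta)^2\le f'^2+12\beta^2$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:info}
For every initial state and all $t\ge0$,
\[
\cI(\rho(t))^{1/2}\le C\bigl(1+\sqrt N(1+t)^{r+1}\kappa(t)\bigr).
\]
In the nonresonant case the factor $(1+t)^{r+1}$ can be omitted. In all cases, $\cI(\pi_N)\le C$.
\end{prop}

\begin{proof}
Fix $i$. Define a decoupled generator $\cL'$ by deleting the term of site $i$ from every $S_\alpha$ in \eqref{eq:model}. Then $e^{\cL'}$ is the tensor product of $e^L$ at site $i$ and a channel on the other sites. We compare the two evolutions over the interval $[s,s+1]$, starting both from $\rho(s)$.

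Let $\mathsf H$ be the total Hamiltonian of $\cL_N$, let $(\mathsf J_\lambda)$ list all its jump operators, and put $\mathsf E=-\ii\mathsf H-\frac12\sum\mathsf J_\lambda^\dagger\mathsf J_\lambda$. Use primes for $\cL'$. If $\Psi_0$ purifies $\rho(s)$, then the vectors
\[
e^{(u-u_n)\mathsf E}\mathsf J_{\lambda_n}\cdots e^{(u_2-u_1)\mathsf E}\mathsf J_{\lambda_1}e^{u_1\mathsf E}\Psi_0,\qquad 0<u_1<\dots<u_n<u,
\]
form a square-integrable function $\Psi_u$ of the jump record, and $\Psi_u$ purifies $\rho(s+u)$. Define $\Psi_u'$ likewise. Differentiating the overlap, as in~\cite{GM}, gives
\begin{align*}
\frac{\mathrm d}{\mathrm du}\inner{\Psi_u'}{\Psi_u}&=\Bigl\langle\Psi'_u,\Bigl(\mathsf E'^\dagger+\mathsf E+\sum_\lambda\mathsf J_\lambda'^\dagger\mathsf J_\lambda\Bigr)\Psi_u\Bigr\rangle\\
&=\Bigl\langle\Psi'_u,\Bigl(-\ii D-\tfrac12\sum_\ell(J_\ell-J'_\ell)^\dagger(J_\ell-J_\ell')\Bigr)\Psi_u\Bigr\rangle,
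\end{align*}
where $D=H-H'+\frac\ii2\sum_\ell(J_\ell'^\dagger J_\ell-J_\ell^\dagger J_\ell')$ is Hermitian. We have $\norm{J_\ell-J_\ell'}\le CN^{-1/2}$. Expanding $D$ shows that $D=\sum_\alpha b_{\alpha,i}\,m(v_\alpha)+O(1/N)$ for fixed matrices $b_\alpha$. Since $\inner{\Psi_u}{D\Psi_u}$ is real,
\[
\frac{\mathrm d}{\mathrm du}\norm{\Psi_u-\Psi_u'}^2\le2\norm{\Psi_u-\Psi_u'}\,\norm{D\Psi_u}+C/N .
\]
Thus $\norm{\Psi_1-\Psi_1'}\le C\beta(s)$, where
\[
\beta(s)=N^{-1/2}+\max_\alpha\max_{s\le u\le s+1}\bigl(\tr\rho(u)m(v_\alpha)^2\bigr)^{1/2}.
\]
Lemma~\ref{lem:lip} and \eqref{eq:mono} now give $f_i(\rho(s+1),a)\le f_i(\rho(s),e^{L^*}a)+C\norm a\beta(s)$. Iterating, and using $\norm{e^{nL^*}e_\nu}\le C\norm{e^{nG}}$, we obtain
\begin{equation}\label{eq:rec}
f_i(\rho(t),e_\nu)\le C\kappa(t)+C\sum_{0\le n\le t-1}\norm{e^{nG}}\,\beta(t-n-1).
\end{equation}

Let $\bar u_2$ be the average of $u_2$ over both sites. Then $\tr\rho(u)m(v_\alpha)^2\le C(|\bar u_2(u)|+N^{-1})$, so $\beta\le C\kappa_N$ by Proposition~\ref{prop:bounds}. Inserting this in \eqref{eq:rec} proves the general bound. The bound for $\pi_N$ follows on letting $t\to\infty$.

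It remains to show that the sum in \eqref{eq:rec} is $O(\kappa_N(t))$ in the nonresonant case. If $\gc<\gs$, this holds because $\sum_n\norm{e^{nG}}e^{\gamma n}<\infty$. If $\gs<\gc$, averaging \eqref{eq:hier2} gives
\[
\dot{\bar u}_2=(A\otimes1+1\otimes A)\bar u_2+O(\kappa_N^3+N^{-1}).
\]
Hence $\beta(s)\le C(e^{-\gamma's}+N^{-1/2})$ for some $\gamma'>\gamma$, which again suffices. Without interaction, $\cL'=\cL_N$ and the sum is absent.
\end{proof}

We regard operators on $N$ sites as vectors in the $N$-fold tensor power of the Hilbert--Schmidt space of one site. Let $\Omega=\sqrt\sigma^{\otimes N}$. Let $\Pi_i$ be the projection onto the orthogonal complement of $\sqrt\sigma$ in factor $i$, and let $\cN=\sum_i\Pi_i$ be the number of excitations.

\begin{lem}\label{lem:number}
Every state satisfies $\inner{\sqrt\rho}{\cN\sqrt\rho}\le C\,\cI(\rho)$.
\end{lem}

\begin{proof}
Fix $i$, and put $\tau=\tr_i\rho$, $\rho_0=\sigma\otimes\tau$, and $F^2=\sum_\nu f_i(\rho,e_\nu)^2$. We work on the support of $\rho_0$, which contains that of $\rho$. For Hermitian $Z=1\otimes Z_0+\sum_\nu e_\nu\otimes Z_\nu$, faithfulness of $\sigma$ gives $\sum_\nu\tr\tau Z_\nu^2\le C\tr\rho_0Z^2$. Therefore
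\[
\tr(\rho-\rho_0)Z=\sum_\nu\tr\rho\,(e_\nu\otimes Z_\nu)\le CF(\tr\rho_0Z^2)^{1/2}.
\]
Let $D=\sqrt\rho-\sqrt{\rho_0}$, and choose $Z$ with $\{\sqrt{\rho_0},Z\}=D$. Squaring gives $2\tr\rho_0Z^2\le\tr D^2$. Also $Z\ge-\frac12$, because $\{\sqrt{\rho_0},Z+\frac12\}=\sqrt\rho\ge0$. Since $\rho-\rho_0=\{\sqrt{\rho_0},D\}+D^2$,
\[
\tr(\rho-\rho_0)Z=\tr D^2+\tr D^2Z\ge\tfrac12\tr D^2 .
\]
Thus $\norm D_2\le CF$. As $\Pi_i\sqrt\rho=\Pi_iD$, summing over $i$ completes the proof.
\end{proof}

\subsection{From correlations to trace norm}

Every operator on $N$ sites expands uniquely in the products $\prod_{i\in S}(e_{\nu_i})_i$, with $S\subseteq[N]$. Its \emph{degree} is the largest $|S|$ that occurs, and $|P|_2$ denotes the $\ell^2$ norm of the coefficients of $P$. For operators of degree at most $k$,
\begin{equation}\label{eq:poly}
C_k^{-1}|P|_2\le\norm{P\Omega}_2,\ \norm{\Omega P}_2\le C_k|P|_2,\qquad |PP'|_2\le C_k|P|_2|P'|_2 .
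\end{equation}
The first bounds hold because $\sigma$ is faithful and terms with different supports are orthogonal. For the last, fix the pattern of overlap of the two supports, and expand each $e_\nu e_{\nu'}$ in the basis $1,e_1,e_2,\dots$. Each of the boundedly many resulting coefficient arrays is a restriction of one of the form $\sum_Uc(I,T,U)c'(I',T,U)$. Here $U$ lists the common sites at which the identity was chosen, and $T$ lists the other common sites. Cauchy--Schwarz in $U$ gives the bound.

Note also that, if the arrays $N^{k/2}u_k$ of two sequences of states differ by $o(1)$ for each $k$, then so do their expectations of any $P$ with bounded degree and bounded $|P|_2$.

\begin{prop}\label{prop:compare}
Let $\rho$ and $\rho'$ be sequences of states with $\cI(\rho)+\cI(\rho')=O(1)$. Suppose that both satisfy \eqref{eq:wick} with the same uniformly bounded random arrays $\xi$. Then $\norm{\rho-\rho'}_1\to0$.
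\end{prop}

\begin{proof}
Fix $z\in(0,1)$. For $y\in V$, let $T_y$ be the $N$th tensor power of the map
\[
x\mapsto zx+\bigl((1-z)\sigma+y/\sqrt N\bigr)\tr x .
\]
For large $N$, this is a channel whenever $|y|\le N^{1/4}$.

\textbf{Step 1: a little noise changes little.} We claim that
\begin{equation}\label{eq:noise}
\norm{T_y\rho-\rho}_1\le C\sqrt{1-z}\qquad\text{for }|y|\le1-z,
\end{equation}
with $C$ independent of $z$. The channel $T_y$ selects a set $U$, containing each site independently with probability $1-z$, and resets its sites to a state $x$ with $|x-\sigma|\le N^{-1/2}$. Resetting them to $\sigma$ instead costs at most $2\sqrt{|U|}\,\norm{\sqrt x-\sqrt\sigma}_2\le C\sqrt{|U|/N}$ in trace norm. Let $\Psi_U=\prod_{i\in U}(1-\Pi_i)\sqrt\rho$. Resetting $U$ to $\sigma$ fixes $\Psi_U\Psi_U^\dagger$, so it moves $\rho$ by at most
\[
2\norm{\rho-\Psi_U\Psi_U^\dagger}_1\le4\Bigl(\sum_{i\in U}\norm{\Pi_i\sqrt\rho}_2^2\Bigr)^{1/2}.
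\]
Averaging over $U$ and using Lemma~\ref{lem:number} proves \eqref{eq:noise}.

\textbf{Step 2: comparison with a mixture of product states.} Let $\tilde\rho$ be the average of $T_y\rho$ over $y$ uniform in the ball $|y|\le1-z$, and define $\tilde\rho'$ likewise. By convexity and \eqref{eq:mono}, $\cI(\tilde\rho)$ and $\cI(\tilde\rho')$ are bounded.

The adjoint of $T_y$ replaces each $e_\nu$ by $ze_\nu+y(e_\nu)/\sqrt N$. So the arrays $N^{k/2}u_k$ of $T_y\rho$ and $T_y\rho'$ both equal $\E\,\mathcal W_k(z\xi+y,z^2\Gamma)$, up to an error $o(1)(1+|y|)^k$. In particular,
\begin{equation}\label{eq:agree}
\tr(\tilde\rho-\tilde\rho')P\to0
\end{equation}
for every $P$ with bounded degree and bounded $|P|_2$.

Choose $\Sigma$ such that $\Sigma$ and $\Sigma+z^2\Gamma$ are positive definite. Let $y$ and $y'$ be centered Gaussians with these respective covariances, independent of $\xi$ and conditioned to have norm at most $N^{1/4}$. Put
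\[
\hat\rho=\E\,T_y\rho,\qquad \varrho=\E\bigotimes_i\Bigl(\sigma+\frac{z\xi_i+y'}{\sqrt N}\Bigr).
\]
By Wick's formula, both states have $N^{k/2}u_k=\E\,\mathcal W_k(z\xi,\Sigma+z^2\Gamma)+o(1)$. Comparing the uniform and Gaussian densities gives $\tilde\rho\le C_z\hat\rho$. Hence, by \eqref{eq:poly}, every Hermitian $P$ as above satisfies
\begin{equation}\label{eq:dom}
\tr\tilde\rho P^2\le C_z\tr\varrho P^2+o(1).
\end{equation}

\textbf{Step 3: polynomial approximation.} Let $X$ be Hermitian with $\norm X\le1$. Let $X_k$ be its homogeneous part of degree $k$, and put $X(w)=\sum_kw^kX_k$ for $w\in\C$, so that $X(z)=T_0^*X$. We claim that, for every $\delta>0$ and all large $N$, there is a Hermitian $P$, of degree bounded independently of $N$ and $X$, with
\begin{equation}\label{eq:approx}
\tr(\varrho+\sigma^{\otimes N})(X(z)-P)^2\le\delta^2 .
\end{equation}

The map $X\mapsto X(w)$ is the tensor power of $D_wa=wa+(1-w)\sigma(a)$. Write $\norm a_x^2=x(a^\dagger a)$. Let $w_0\in[0,z]$ and $|w-w_0|\le(1-z)/2$. For a state $x$ near $\sigma$, put $x'=w_0x+(1-w_0)\sigma$. Write $a=\alpha+b$ with $\alpha$ scalar and $x'(b)=0$. Then
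\[
\norm{D_wa}_x^2\le\bigl|\alpha+(w-w_0)(x-\sigma)(b)\bigr|^2+|w|^2\norm b_x^2 .
\]
If $x$ is close enough to $\sigma$, the last term is at most $(1-c_z)\norm b_{x'}^2$ with $c_z>0$. Since $\norm a_{x'}^2=|\alpha|^2+\norm b_{x'}^2$, Cauchy--Schwarz gives
\[
\norm{D_wa}_x^2\le\bigl(1+C_z|w-w_0|^2|x-\sigma|^2\bigr)\norm a_{x'}^2 .
\]
Norms of maps between Hilbert spaces multiply under tensor products. For states $x_i$ near $\sigma$, we conclude that
\[
\tr\Bigl[\Bigl(\bigotimes_ix_i\Bigr)X(w)^\dagger X(w)\Bigr]\le\exp\Bigl(C_z|w-w_0|^2\sum_i|x_i-\sigma|^2\Bigr).
\]
For the components of $\varrho$, the last sum is at most $C(1+|y'|^2)$. As $y'$ has Gaussian tails, $X(w)$ is bounded in $L^2(\varrho+\sigma^{\otimes N})$ on a complex neighborhood of $[0,z]$. The neighborhood and the bound do not depend on $N$ or $X$.

Take a rectangular contour around $[0,z]$ in this neighborhood, symmetric about the real axis. By Runge's theorem in the variable $1/w$, the function $1/(w-z)$ is a uniform limit on the contour of polynomials in $1/w$. By symmetry their coefficients may be taken real. Substituting such a polynomial into Cauchy's formula
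\[
X(z)=\frac1{2\pi\ii}\oint\frac{X(w)}{w-z}\dd w
\]
produces a real linear combination $P$ of boundedly many $X_k$. This proves \eqref{eq:approx}.

\textbf{Step 4: conclusion.} Fix $\eps\in(0,1)$ and let $\Psi=\sqrt{\tilde\rho}$. There is an operator $B$ with
\[
\norm{\Psi-\Omega B}_2\le\eps,\qquad \norm B\le\lambda,
\]
where $\lambda\ge1$ does not depend on $N$. Indeed, by Lemma~\ref{lem:number}, the projection of $\Psi$ onto $\{\cN\le k\}$ is within $\eps/2$ of $\Psi$ for some fixed $k$. This projection equals $\Omega B_0$ with $B_0$ of degree at most $k$. Put $B=\mathbf 1(B_0B_0^\dagger\le\lambda^2)B_0$. By \eqref{eq:poly}, $\norm{\Omega(B_0-B)}_2\le\lambda^{-1}\norm{\Omega B_0B_0^\dagger}_2\le C_k/\lambda$, so a large $\lambda$ works. We may use the same $\lambda$ for $\tilde\rho'$.

Take $P$ from Step~3 with $\delta=\eps/\lambda$, and let $D=X(z)-P$. Since $\norm{X(z)}\le1$, both $\norm{P\Omega}_2^2$ and $\tr\varrho P^2$ are at most $4$. So $|P|_2$ is bounded, and \eqref{eq:dom} gives $\norm{D\Psi}_2\le C_z+o(1)$, with $C_z$ independent of $\eps$. Therefore
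\[
|\tr\tilde\rho D|\le\norm{\Psi-\Omega B}_2\norm{D\Psi}_2+\norm{D\Omega}_2\norm B\le C_z\eps+o(1).
\]
The same holds for $\tilde\rho'$. With \eqref{eq:agree}, and since $\eps$ is arbitrary, we get $\tr(\tilde\rho-\tilde\rho')X(z)\to0$ for every sequence of tests $X$. That is, $\norm{T_0\tilde\rho-T_0\tilde\rho'}_1\to0$. By \eqref{eq:noise} and contractivity, $\limsup\norm{\rho-\rho'}_1\le C\sqrt{1-z}$. Now let $z\to1$.
\end{proof}

\section{The cutoff profile}\label{sec:profile}

Divide $[N]$ into $n$ blocks $\Lambda_1,\dots,\Lambda_n$ whose sizes differ by at most one. The next lemma computes the limiting distance for states that are symmetric within blocks. For tensor powers, limits of this kind belong to the theory of quantum local asymptotic normality~\cite{KG}. Our proof uses the excitation representation of~\cite{LNSS} and Araki's duality theorem~\cite{Ara}, which we recall.

Let $b,b^\dagger$ be the annihilation and creation operators on the bosonic Fock space over a finite-dimensional Hilbert space, and let $\varphi(f)=b(f)+b^\dagger(f)$. For a real subspace $K$, let $\cR(K)$ be the von Neumann algebra generated by $e^{\ii\varphi(f)}$, $f\in K$. Then the commutant of $\cR(K)$ is $\cR(K')$, where $K'=\{f':\im\inner f{f'}=0\text{ for all }f\in K\}$.

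\begin{lem}\label{lem:fock}
The functionals $\omega_y$ and $\omega_y^\Gamma$ are states, and $\Delta(\xi)$ is a continuous function of the mean and covariance of $\xi$.

Further, fix $n$ and $\xi^1,\dots,\xi^n\in V$. Let $\rho_N$ be invariant under permutations within blocks, with $\cI(\rho_N)=O(1)$. Suppose that it satisfies \eqref{eq:wick} for the array equal to $\xi^j$ on $\Lambda_j$. Then $\frac12\norm{\rho_N-\pi_N}_1\to\Delta(\xi^J)$, where $J$ is uniform on $[n]$.
\end{lem}

\begin{proof}
For $\mathbf a=(a^1,\dots,a^n)\in\cO^n$, let $F_N(\mathbf a)=\sum_j|\Lambda_j|^{-1/2}\sum_{i\in\Lambda_j}a^j_i$. Expand $F_N(\mathbf a)^k$, group the factors by site, and split the product at each site into its $\sigma$-mean and its centered part. By \eqref{eq:wick}, the terms with $s$ scalar sites and $l$ centered sites contribute $O(N^{s+l/2-k/2})$. Since $k\ge2s+l$, only terms with two factors at each scalar site and one at each centered site survive. So the moments of $F_N(\mathbf a)$ in $\rho_N$ converge to those of a Gaussian with mean and variance
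\begin{equation}\label{eq:gauss}
\frac1{\sqrt n}\sum_j\xi^j(a^j)\qquad\text{and}\qquad\sum_j\sigma\bigl((a^j)^2\bigr)+\frac1n\Gamma\Bigl(\sum_ja^j,\sum_ja^j\Bigr).
\end{equation}
The same holds for $\pi_N$, with mean zero.

The vectors $\sqrt{\rho_N}$ and $\sqrt{\pi_N}$ are symmetric within each block. Using occupation numbers of the modes orthogonal to $\sqrt\sigma$, embed the space of such vectors isometrically in the Fock space over $\bigoplus_{j=1}^n\sqrt\sigma^{\perp}$. Then $\cN$ becomes the number operator, which has compact resolvent. By Lemma~\ref{lem:number}, any subsequence has a further subsequence along which $\sqrt{\rho_N}\to\Psi$ and $\sqrt{\pi_N}\to\Psi'$ in norm.

Under this embedding, the contribution of block $j$ to left multiplication by $F_N(\mathbf a)$ is
\[
b_j^\dagger(a^j\sqrt\sigma)\sqrt{1-\cN_j/|\Lambda_j|}+\sqrt{1-\cN_j/|\Lambda_j|}\;b_j(a^j\sqrt\sigma)+O(\cN_j/\sqrt N),
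\]
where $\cN_j$ counts excitations in that block. Extended by zero, left multiplication thus converges to $\varphi(\mathbf a\sqrt\sigma)$ on finite-particle vectors. These form a core, so the exponentials converge strongly. The same is true of right multiplication, with limit $\varphi(\sqrt\sigma\,\mathbf a)$. Let $K=\{\mathbf a\sqrt\sigma:\mathbf a\in\cO^n\}$. Since $\tr(\sqrt\sigma a\sqrt\sigma a')$ is real for Hermitian $a,a'$, a dimension count gives $K'=\{\sqrt\sigma\,\mathbf a:\mathbf a\in\cO^n\}$.

We claim that, along the subsequence,
\begin{equation}\label{eq:normlimit}
\norm{\rho_N-\pi_N}_1\to\sup\bigl\{\inner\Psi{X\Psi}-\inner{\Psi'}{X\Psi'}:\ X=X^\dagger\in\cR(K),\ \norm X\le1\bigr\}.
\end{equation}
Left multiplication by $\operatorname{sign}(\rho_N-\pi_N)$ preserves the block-symmetric vectors and commutes with right multiplications. Every weak operator limit of it therefore commutes with $\cR(K')$, and so lies in $\cR(K)$. This gives the upper bound.

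For the lower bound, by Kaplansky's density theorem it suffices to consider $X$ that is a finite linear combination of the $e^{\ii\varphi(\mathbf a\sqrt\sigma)}$. Let $X_N$ be the Hermitian part of the corresponding combination of the $e^{\ii F_N(\mathbf a)}$, and let $\psi(s)=\max\{-1,\min\{1,s\}\}$. Left multiplication by the contraction $\psi(X_N)$ converges strongly to $\psi(X)=X$. This proves \eqref{eq:normlimit}.

The unitaries $e^{\ii\varphi(\mathbf a\sqrt\sigma)}$ represent $n$ copies of the Weyl algebra. Hence the right side of \eqref{eq:normlimit} is the norm of the difference between the Gaussian state with parameters \eqref{eq:gauss} and its centered version. An orthogonal transformation of the $n$ copies is an automorphism of this algebra. Choose one, $(O_{lj})$, whose first row is $n^{-1/2}(1,\dots,1)$. It turns the two states into those in \eqref{eq:Delta}, with displacements
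\[
\E\xi^J\quad\text{and}\quad\zeta_l=\frac1{\sqrt n}\sum_jO_{l+1,j}\,\xi^j\quad(1\le l<n).
\]
By orthogonality, $\sum_l\zeta_l\otimes\zeta_l$ is the covariance of $\xi^J$. So the limit is the stated one for every subsequence.

It remains to prove the first assertions. Taking $n=1$ and the sequence $\pi_N$ shows that $\omega_0^\Gamma$ is a vector state on Fock space, while $\omega_0$ is the vacuum. Each $y\in V$ can be written as $y(a)=2\re\inner{f_y}{a\sqrt\sigma}$ with $f_y$ linear in $y$. The strongly continuous unitaries $e^{b^\dagger(f_y)-b(f_y)}$ implement the displacements. So $\omega_y$ and $\omega_y^\Gamma$ are states, and they are norm continuous in $y$. Appending zero vectors to $(\zeta_l)$, or applying an orthogonal transformation to the list, does not change \eqref{eq:Delta}. Any two decompositions of a covariance are related in this way. Choosing the $\zeta_l$ as the columns of its square root gives continuity.
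\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=t_N+\theta$, and write $D_N(Y)=\Delta(\sqrt N(Y_t-\sigma))$. By Proposition~\ref{prop:info}, $\cI(\rho(t))$ is bounded uniformly in $N$ and $\rho$. We will also use that, for sequences of random states,
\begin{equation}\label{eq:equi}
\E|Y-Y'|\to0\quad\Longrightarrow\quad N\,\E|Y_t-Y'_t|^2\to0 .
\end{equation}
To see this, apply Gronwall's inequality up to a fixed time $s$, use Lemma~\ref{lem:ode}(2), and let $s\to\infty$.

Let $\cP_n$ be the set of product states that are constant on each of the $n$ blocks. For $\rho\in\cP_n$, let $Y^\rho$ be its factor at a uniformly random site. For fixed $n$,
\begin{equation}\label{eq:blocks}
\sup_{\rho\in\cP_n}\Bigl|\tfrac12\norm{\rho(t)-\pi_N}_1-D_N(Y^\rho)\Bigr|\to0 .
\end{equation}
Indeed, along any sequence of such states we may pass to a subsequence on which the $n$ rescaled displacements converge. Then Proposition~\ref{prop:corr} and Lemma~\ref{lem:fock} apply. Choose $n=n(N)\to\infty$ so slowly that $n=o(N)$ and \eqref{eq:blocks} still holds. The one-site state space is compact. So every law on it is within Wasserstein distance $o(1)$ of the law of $Y^\rho$ for some $\rho\in\cP_n$, uniformly over laws.

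\textbf{Lower bound.} Take $Y$ nearly maximizing $D_N$, and couple it with some $Y^\rho$ so that $\E|Y-Y^\rho|\to0$. By \eqref{eq:equi} and the continuity of $\Delta$, we have $D_N(Y)-D_N(Y^\rho)\to0$. Hence \eqref{eq:blocks} gives $\frac12\norm{\rho(t)-\pi_N}_1\ge\sup_YD_N(Y)-o(1)$ for a product state $\rho$.

\textbf{Upper bound.} Let $\rho$ attain $d_N(t)$, and let $(x_i)$ represent it, as in Lemma~\ref{lem:definetti}. For each realization, choose $(x_i')$ such that $\bigotimes_ix_i'$ is a permutation of an element of $\cP_n$ and $N^{-1}\sum_i|x_i-x_i'|=o(1)$ uniformly. Then $(x_i)$ also represents $\rho'=\E\bigotimes_ix'_i$. Propositions~\ref{prop:corr} and~\ref{prop:compare} give $\norm{\rho(t)-\rho'(t)}_1\to0$. By convexity, permutation invariance, and \eqref{eq:blocks},
\[
d_N(t)\le\tfrac12\norm{\rho'(t)-\pi_N}_1+o(1)\le\sup_YD_N(Y)+o(1).
\]
This proves \eqref{eq:main} and the statement about product states.

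If the slow eigenvalues are real, then $u^{-r}e^{\gamma u}e^{(u-s)M}$ converges in operator norm as $u\to\infty$, for each fixed $s$. By Lemma~\ref{lem:ode}(2), $u^{-r}e^{\gamma u}(Y_u-\sigma)$ is Cauchy, uniformly in $Y$. So $\sqrt N(Y_t-\sigma)\to e^{-\gamma\theta}Y_*$ uniformly, and the last assertion follows from the continuity of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Let $t=t_N+\frac{r+2}\gamma\log\log N$. In the nonresonant case, we may instead take any $t$ with $t-t_N\to\infty$. For every sequence of initial states, $\cI(\rho(t))$ is bounded by Proposition~\ref{prop:info}. Since $\sqrt N\kappa(t)\to0$, both $\rho(t)$ and $\pi_N$ satisfy \eqref{eq:wick} with $\xi=0$. Proposition~\ref{prop:compare} gives $d_N(t)\to0$, which proves both upper bounds. The map $e^{t\cL_N}$ has norm at most $2d_N(t)$ on traceless Hermitian operators, so the stationary state is unique for large $N$.

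For the lower bound, fix $\theta>0$ and let $t=t_N-\theta$. Take $Y$ from Lemma~\ref{lem:ode}(3), and let $\rho\in\cP_2$ have its values on the two blocks. The implication \eqref{eq:equi} does not use nonresonance. So any subsequence has a further subsequence along which the rescaled displacements converge to $\xi^1,\xi^2$ with $|\xi^1|^2+|\xi^2|^2\ge ce^{2\gamma\theta}$. The moment limits \eqref{eq:gauss} used only \eqref{eq:wick}. They provide an observable $F_N(\mathbf a)$ whose limiting means under $\rho(t)$ and $\pi_N$ differ by at least $c'e^{\gamma\theta}$, and whose limiting variances are bounded independently of $\theta$. Chebyshev's inequality gives
\[
\liminf_{N\to\infty}d_N(t_N-\theta)\ge1-Ce^{-2\gamma\theta}.
\]
Since $d_N$ is nonincreasing, this shows that $\tmix(\eps)\ge t_N-O_\eps(1)$.
\end{proof}

\end{document}
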